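\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}

\title{Coalescence of Optimal Alignments of Two Random Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest common subsequences of two independent random words correspond to the geodesics of a last passage model in which one letter controls an entire row or column. The local modification arguments that give coalescence in first and last passage percolation therefore do not apply. We prove coalescence in this model for every finite alphabet and every nondegenerate letter distribution. If the first $h\le R$ letters of one word are deleted, then with probability at least $1-Ch/\log R$ the lowest optimal alignment changes only in its first $R$ matches, and the same holds for the highest one. The constant does not depend on the lengths of the words, and nothing is assumed about the limit shape.

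As a consequence we solve the midpoint problem for these two alignments. We also show that, for all but countably many nontrivial ratios of the two lengths, they converge locally to semi-infinite optimal alignments, and that the limits from different starting points coalesce almost surely.
\end{abstract}

\tableofcontents

\section{Introduction}

The longest common subsequence (LCS) of two random words has been studied since 1975, when Chv\'atal and Sankoff \cite{CS75} showed that its expected length is asymptotically linear. Steele \cite{St86} bounded its variance and Alexander \cite{Al94} bounded the rate of convergence of its mean. Much less is known about the optimal alignments, that is, about which letters are matched with which. Houdr\'e and Matzinger \cite{HM16} showed that they stay macroscopically close to the diagonal, and their local structure near inserted long runs was studied in \cite{AHM14}. Lember, Matzinger and Vollmer \cite{LMV14} studied the lowest and the highest optimal alignments, and proved that these are close to each other for suitably \emph{related} words. For independent words, the model is expected to behave like planar last passage percolation; see \cite{BC22} for numerical evidence.

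In percolation models, one of the basic facts about optimal paths is that they coalesce: geodesics from nearby points to a distant target merge after a short time. The first such theorem is due to Licea and Newman \cite{LN96}. It was developed through Busemann functions in \cite{DH14,AH16} for first passage percolation and in \cite{GRS17} for last passage percolation. Dembin, Elboim and Peled \cite{DEP24} proved a quantitative version under an assumption on the limit shape, and the sharp exponent is known for exponential last passage percolation \cite{Pim16,BSS19,Zh20}. Very recently there has been further progress for general weights \cite{OAI26,JRS26}. A form of coalescence has also been observed experimentally in string alignment, where it is used to parallelise dynamic programming \cite{MMM14}.

The proofs of these theorems use exact solvability, or the freedom to change the weights in one region while leaving all other weights alone. Neither is available for the LCS. Its $n^2$ weights are generated by only $2n$ letters, and a change of one letter affects every path that crosses the corresponding row or column. The length is not monotone in the letters, so the FKG inequality does not apply either. To our knowledge, no coalescence theorem was known for independent random words. We prove one here, with a bound that is uniform in the lengths of the two words.

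\subsection{Model definition and main results}

Fix an alphabet with $k\ge2$ letters and a probability measure on it. Let $p$ be the smallest probability of a letter, and assume $p>0$. Let $(x_i)_{i\in\Z}$ and $(y_j)_{j\in\Z}$ be independent letters with this law.

Form a directed graph on $\Z^2$ as follows. All horizontal edges $(i-1,j)\to(i,j)$ and all vertical edges $(i,j-1)\to(i,j)$ are present and have weight $0$. The diagonal edge $(i-1,j-1)\to(i,j)$ is present exactly when $x_i=y_j$, and has weight $1$. A path that uses this edge \emph{matches} $x_i$ with $y_j$. For $u\preceq v$ in the coordinatewise order, let $L(u,v)$ be the largest weight of a path from $u$ to $v$, and call a maximising path a \emph{geodesic}. Then $L((0,0),(n,m))$ is the length of an LCS of $x_1\cdots x_n$ and $y_1\cdots y_m$, and the geodesics encode the optimal alignments. We write
\[
\ell(n,m)=\E L((0,0),(n,m)).
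\]

Geodesics are usually not unique. Among those from $u$ to $v$ there is a lowest one $\Gamma^-_{u,v}$ and a highest one $\Gamma^+_{u,v}$ (see Section~\ref{s:extremal}). Two geodesics with the same sign and the same endpoint agree from their first common vertex onwards.

\subsubsection{Finite alignments}

Deleting the first $h$ letters of the second word moves the starting point from $(0,0)$ to $(0,h)$. Our main result says that the rest of the alignment is unlikely to notice.

\begin{maintheorem}\label{t:coal}
There is a constant $C$, depending only on $p$, such that the following holds for all integers $n\ge1$, $m\ge h\ge1$, $R\ge2$, and for either sign. With probability at least
\[
1-\frac{Ch}{\log R},
\]
the paths $\Gamma^\pm_{(0,0),(n,m)}$ and $\Gamma^\pm_{(0,h),(n,m)}$ have a common vertex $(i,j)$ with $i\le R$ or $j\le h$. On this event they have the same matches, apart from at most the first $\max(R,h)$ matches of each.
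\end{maintheorem}

The theorem covers all pairs of lengths, including the standard case $m=n$. The alternative $j\le h$ is needed for this uniformity: when $m$ is much smaller than $n$, the lowest geodesics begin with long horizontal stretches.

We do not expect the rate to be sharp. For $m=n$, comparison with exponential last passage percolation suggests a tail of order $R^{-2/3}$, and we do not prove any polynomial bound. The theorem also does not compare the lowest alignment with the highest.

The first consequence is the analogue, for the extremal alignments, of the midpoint problem of Benjamini, Kalai and Schramm \cite{BKS03}.

\begin{corollary}\label{c:mid}
Suppose that $R:=\min(i,j,n-i,m-j)\ge2$. For either sign,
\[
\P\big(\Gamma^\pm_{(0,0),(n,m)}\text{ matches }x_i\text{ with }y_j\big)\le\frac{C}{\log R}.
\]
\end{corollary}

The estimate behind Theorem~\ref{t:coal} also shows that the mean length has no kinks on the scale of single letters.

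\begin{corollary}\label{c:smooth}
For all $n\ge2$ and $m\ge1$,
\[
0\le 2\ell(n,m)-\ell(n,m-1)-\ell(n,m+1)\le\frac{C}{\log n}.
\]
\end{corollary}

\subsubsection{Semi-infinite alignments}

Let $\gamma(r)=\lim_{n\to\infty}\ell(n,\lfloor rn\rfloor)/n$. This function is concave, so it is differentiable outside a countable set. The nontrivial range of ratios is $1/k<r<k$; outside it, almost all of the shorter word is matched. Say that a deterministic sequence $v_N=(n_N,m_N)$ has \emph{direction $r$} if $n_N\to\infty$ and $m_N/n_N\to r$. An infinite path is a \emph{semi-infinite geodesic} if all its finite segments are geodesics.

\begin{maintheorem}\label{t:limit}
Let $r\in(1/k,k)$ be a point at which $\gamma$ is differentiable. There are random variables $B(u,u')$ and infinite paths $\Gamma^\pm_u$ starting at $u$, for $u,u'\in\Z^2$, which are functions of the two words and have the following properties.
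\begin{enumerate}
\item[(i)] For every sequence $v_N$ with direction $r$ and all $u,u'$,
\[
\P\big(L(u,v_N)-L(u',v_N)=B(u,u')\big)\to1.
\]
\item[(ii)] For every such sequence, every $u$ and every $K$, the first $K$ steps of $\Gamma^\pm_{u,v_N}$ agree with those of $\Gamma^\pm_u$ with probability tending to $1$.
\item[(iii)] Almost surely, each $\Gamma^\pm_u$ is a semi-infinite geodesic with infinitely many matches, and any two of these paths with the same sign coalesce.
\end{enumerate}
\end{maintheorem}

No strict concavity or curvature is required. We do not decide whether the countable exceptional set is empty, or whether it contains $r=1$.

\subsection{Inputs from the literature}\label{s:inputs}

We use three standard facts.

\begin{enumerate}
\item[(I1)] For $u\preceq(i-1,j-1)$,
\[
L(u,(i,j))=
\begin{cases}
L(u,(i-1,j-1))+1&\text{if }x_i=y_j,\\
\max\{L(u,(i-1,j)),\,L(u,(i,j-1))\}&\text{otherwise.}
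\end{cases}
\]
\item[(I2)] By superadditivity \cite{CS75}, the limit $g(s,t)=\lim_N\ell(\lfloor sN\rfloor,\lfloor tN\rfloor)/N$ exists for all $s,t\ge0$. It is concave, symmetric and homogeneous of degree one, and $\ell(n,m)\le g(n,m)$. Thus $\gamma(r)=g(1,r)$.
\item[(I3)] The variance of $L((0,0),(n,m))$ is at most $n+m$ \cite{St86}.
\end{enumerate}

Only (I1) is needed for Theorem~\ref{t:coal}. Our main tool is the representation of the LCS by a sorting network, known as the seaweed or transposition network, due to Tiskin \cite{Ti07} and Krusche and Tiskin \cite{KT09}. We prove the properties that we need in Section~\ref{s:network}.

\subsection{Outline of the proof of Theorem~\ref{t:coal}}

A geodesic depends on all the letters between its endpoints, so the letters just ahead of it are not fresh. We replace it by an object that depends only on letters already read. The sorting network places the label $a$ in row $a$ at time $0$, and moves it to a row $\sigma_i(a)$ after reading $x_1,\dots,x_i$. Two labels change their order at most once.

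If the geodesics from $(0,j-1)$ and $(0,j)$ have not merged early, then the label $j$ lies between them at time $R$. Translating the endpoints vertically gives an ordered stationary family of geodesics, and the labels that separate its neighbouring members cannot have crossed one another. Counting such boundary points by translation invariance is a device of Basu, Sarkar and Sly \cite[Section 6]{BSS19}, where the count is bounded using integrable estimates. Here it is bounded by the following proposition.

Call a random set $\cJ\subseteq\Z$ \emph{covariant} if it is a function of the two words, and replacing $(y_j)$ by $(y_{j-1})$ replaces $\cJ$ by $\cJ+1$.

\begin{proposition}\label{p:key}
Let $R\ge2$, and let $\cJ$ be a covariant set such that almost surely $\sigma_R$ is increasing on $\cJ$. Then
\[
\P(0\in\cJ)\le\frac{C}{\log R},
\]
where $C$ depends only on $p$.
\end{proposition}

The main step in its proof is an explicit continuation of the two words, of length proportional to $d$, which forces two uncrossed labels at distance $d$ to cross. It works whatever the positions of all the other labels. Its letters are independent of the past, so it occurs with conditional probability at least $e^{-Cd}$. Since a pair can cross only once, it cannot spend much time uncrossed and close together, whereas a dense increasing family would contain many pairs that do. This last step is in the spirit of Liggett's coupling argument for the exclusion process \cite{Li76}.

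\subsection{Notation}

The first coordinate of a point is its \emph{column} and the second is its \emph{row}. Intervals such as $(a,b]$ are intervals of integers. If a path $\pi$ starts in column $0$ and reaches column $i\ge1$, then $\pi(i)$ denotes the row in which it enters that column. We name two distinct letters $0$ and $1$, and write $0^w$ for a run of $w$ zeros. The constant $C$ depends only on $p$ and may change from line to line.

\subsection{Organisation of the paper}

Section~\ref{s:prelim} collects the deterministic properties of extremal geodesics and of the sorting network. Section~\ref{s:finite} proves Theorem~\ref{t:coal} and its corollaries assuming Proposition~\ref{p:key}, which is proved in Section~\ref{s:cross}. Section~\ref{s:limit} proves Theorem~\ref{t:limit}.

\section{Extremal geodesics and the sorting network}\label{s:prelim}

\subsection{Extremal geodesics}\label{s:extremal}

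The edges between two consecutive columns are totally ordered from bottom to top, and both endpoints of an edge are monotone in this order. A path with given endpoints is determined by the edges that it uses between consecutive columns. For paths $\pi,\pi'$ spanning the same columns, write $\pi\le\pi'$ if each such edge of $\pi$ is weakly below the corresponding edge of $\pi'$.

Taking the lower of the two edges between each pair of consecutive columns gives a path $\pi\wedge\pi'$, from the lower starting point to the lower endpoint. Taking the upper edges gives a path $\pi\vee\pi'$, from the upper starting point to the upper endpoint. The two new paths have the same total weight as $\pi$ and $\pi'$. In particular, the geodesics from $u$ to $v$ are closed under $\wedge$ and $\vee$. This defines the lowest and highest geodesics $\Gamma^-_{u,v}$ and $\Gamma^+_{u,v}$, as in \cite{LMV14}.

\begin{lemma}\label{l:order}
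The following hold for either sign.
\begin{enumerate}
\item[(a)] The part of $\Gamma^\pm_{u,v}$ between two of its vertices $z\preceq z'$ is $\Gamma^\pm_{z,z'}$.
\item[(b)] Among the edges out of $u$ that begin a geodesic to $v$, the path $\Gamma^-_{u,v}$ takes the first in the order horizontal, diagonal, vertical. The path $\Gamma^+_{u,v}$ takes the last.
\item[(c)] Let $u\preceq v$ and $u'\preceq v'$. If $u\preceq u'$ lie in one column and $v\preceq v'$ lie in one column, then $\Gamma^\pm_{u,v}\le\Gamma^\pm_{u',v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace that part by $\Gamma^\pm_{z,z'}$. The result is a geodesic, so by extremality it is the same path. Part (b) is immediate from the order on edges.

For (c), call the two paths $\pi$ and $\pi'$. The total weight is preserved, so $\pi\wedge\pi'$ is a geodesic from $u$ to $v$ and $\pi\vee\pi'$ is a geodesic from $u'$ to $v'$. For the sign $-$ this gives $\pi\le\pi\wedge\pi'\le\pi'$. For the sign $+$ it gives $\pi\le\pi\vee\pi'\le\pi'$.
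\end{proof}

Reversing both words rotates the graph by $180^\circ$ and reverses its edges. This preserves the law of the graph and interchanges lowest and highest geodesics.

\subsection{The sorting network}\label{s:network}

The \emph{cell} $(i,j)$ is the unit square with upper right corner $(i,j)$. It is a \emph{match} if $x_i=y_j$ and a \emph{mismatch} otherwise. At time $0$, row $j$ holds the label $j$. To pass from time $i-1$ to time $i$, we process the cells $(i,j)$ in increasing order of $j$. The cell $(i,j)$ receives from the left the label $\lambda$ held by row $j$ at time $i-1$. It receives from below the label $\kappa$ sent up by the cell $(i,j-1)$. It then acts as follows.
\begin{itemize}
\item At a match, $\lambda$ is sent up and $\kappa$ is sent to the right.
\item At a mismatch, $\min(\lambda,\kappa)$ is sent up and $\max(\lambda,\kappa)$ is sent to the right.
\end{itemize}
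The label sent to the right is the one held by row $j$ at time $i$.

Almost surely every letter occurs in $y$ infinitely often in both directions. The label sent up by a match does not depend on the cells below it, so the procedure is well defined. A rising label stops at the next match at the latest. Hence each label $a$ occupies exactly one row $\sigma_i(a)$ at time $i$, and
\[
a=\sigma_0(a)\le\sigma_1(a)\le\sigma_2(a)\le\cdots.
\]

\begin{lemma}\label{l:network}
The network has the following properties.
\begin{enumerate}
\item[(a)] The labels held at time $i$ by the rows up to $j$ are determined by $x_1,\dots,x_i$ and $(y_{j'})_{j'\le j}$.
\item[(b)] If $a<a'$ and $\sigma_i(a)>\sigma_i(a')$, then $\sigma_{i'}(a)>\sigma_{i'}(a')$ for all $i'\ge i$.
\item[(c)] For $j\ge a$ and $i\ge0$,
\begin{equation}\label{e:incr}
L((0,a-1),(i,j))-L((0,a),(i,j))=\ind\{\sigma_i(a)>j\}.
\end{equation}
\end{enumerate}
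\end{lemma}

\begin{proof}
Part (a) is clear from the construction.

For (b), suppose that $a$ is above $a'$ at time $i$. Their order can change in the next step only if $a'$ enters a cell from below while $a$ enters it from the left. Under both rules $a$ is then sent up and $a'$ to the right, so $a$ remains above $a'$.

For (c), fix $a$ and write $F(i,j)=L((0,a),(i,j))$. We claim that
\begin{align*}
F(i,j)-F(i,j-1)&=\ind\{\text{row $j$ holds a label $\le a$ at time $i$}\}&&(i\ge0,\ j>a),\\
F(i,j)-F(i-1,j)&=\ind\{\text{cell $(i,j)$ sends up a label $>a$}\}&&(i\ge1,\ j\ge a).
\end{align*}
The first identity holds for $i=0$. The second holds for $j=a$, because labels never move down.

Now consider a cell $(i,j)$ with $i\ge1$ and $j>a$, and assume that the increments of $F$ along its left and bottom sides are $\xi=\ind\{\lambda\le a\}$ and $\eta=\ind\{\kappa>a\}$. We apply (I1). At a match, the increments along the right and top sides are
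\[
1-\eta=\ind\{\kappa\le a\}\qquad\text{and}\qquad1-\xi=\ind\{\lambda>a\}.
\]
At a mismatch, they are
\[
\xi(1-\eta)=\ind\{\max(\lambda,\kappa)\le a\}\qquad\text{and}\qquad\eta(1-\xi)=\ind\{\min(\lambda,\kappa)>a\}.
\]
The claim follows by induction.

Thus $F(i,j)$ is the number of rows in $(a,j]$ that hold a label at most $a$. The other rows in $(a,j]$ hold precisely the labels $c\in(a,j]$ with $\sigma_i(c)\le j$. Therefore
\[
L((0,a),(i,j))=\#\{c\in(a,j]:\sigma_i(c)>j\}.
\]
Subtracting this from the same formula for $a-1$ gives \eqref{e:incr}.
\end{proof}

\section{Coalescence of finite geodesics}\label{s:finite}

In this section we assume Proposition~\ref{p:key}. We begin by showing that two neighbouring geodesics merge early unless a label lies between them.

\begin{lemma}\label{l:between}
Fix a sign, integers $1\le R\le n$, and a point $v=(n,m)$ with $m\ge j$. Let $u=(0,j-1)$ and $u'=(0,j)$, and put $\Gamma=\Gamma^\pm_{u,v}$ and $\Gamma'=\Gamma^\pm_{u',v}$. Then either
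\begin{equation}\label{e:between}
\Gamma(R)<\sigma_R(j)\le\Gamma'(R),
\end{equation}
or $\Gamma$ and $\Gamma'$ have a common vertex that lies in a column at most $R$ or in row $j$.
\end{lemma}

\begin{proof}
We have $\Gamma\le\Gamma'$ by Lemma~\ref{l:order}(c). Also $0\le L(u,v)-L(u',v)\le1$, since deleting a letter destroys at most one match. There are two ways in which \eqref{e:between} can fail.

\emph{Case 1: $\sigma_R(j)\le\Gamma(R)$.} Let $z=(R,\Gamma(R))$. By \eqref{e:incr} we have $L(u',z)=L(u,z)$, so
\[
L(u',v)\ge L(u',z)+L(z,v)=L(u,v).
\]
Hence $L(u',v)=L(u,v)$, and $z$ lies on a geodesic from $u'$ to $v$.

For the sign $+$, the vertical edge from $u$ to $u'$ begins a geodesic, so $u'\in\Gamma$. For the sign $-$, the path $\Gamma'$ is weakly below a geodesic through $z$, so $\Gamma'(R)\le\Gamma(R)$. The reverse inequality also holds, and $z$ is a common vertex.

\emph{Case 2: $\sigma_R(j)>\Gamma'(R)$.} Let $z'=(R,\Gamma'(R))$. By \eqref{e:incr} we have $L(u,z')=L(u',z')+1$, so
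\[
L(u,v)\ge L(u,z')+L(z',v)=L(u',v)+1.
\]
Hence $L(u,v)=L(u',v)+1$, and $z'$ lies on a geodesic from $u$ to $v$.

For the sign $+$, the path $\Gamma$ is weakly above that geodesic, so its top vertex in column $R$ is weakly above $z'$. It enters column $R$ weakly below $z'$, so it contains $z'$.

For the sign $-$, let $(t,j)$ be the first vertex of $\Gamma$ in row $j$. It is reached by a diagonal edge, since otherwise the weight of $\Gamma$ would be at most $L(u',v)$. Thus $L((t,j),v)=L(u,v)-1=L(u',v)$. The horizontal segment from $u'$ to $(t,j)$ therefore begins a geodesic, and $\Gamma'$ follows it by Lemma~\ref{l:order}(a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coal}]
If $R\ge n$, the common endpoint has the required property. Assume that $R<n$, and drop the sign from the notation.

First take $h=1$. For $j\in\Z$ put $\Gamma_j=\Gamma_{(0,j),(n,m+j)}$, and define the set of \emph{boundary points}
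\[
\cJ=\{j\in\Z:\ \Gamma_{j-1}(R)<\sigma_R(j)\le\Gamma_j(R)\}.
\]
This set is covariant. If $j<j'$ both belong to it, then Lemma~\ref{l:order}(c) gives
\[
\sigma_R(j)\le\Gamma_j(R)\le\Gamma_{j'-1}(R)<\sigma_R(j').
\]
By Proposition~\ref{p:key}, $\P(1\in\cJ)\le C/\log R$.

Apply Lemma~\ref{l:between} with $j=1$ and $v=(n,m)$. Here $\Gamma=\Gamma_0$ and $\Gamma'\le\Gamma_1$, so \eqref{e:between} implies that $1\in\cJ$. This proves the theorem for $h=1$.

For general $h$, consider the $h+1$ paths $\Gamma_{(0,j),(n,m)}$ with $0\le j\le h$. By translation invariance and a union bound, with probability at least $1-Ch/\log R$ every two consecutive paths meet in a column at most $R$ or in a row at most $h$. Let $z$ be the first vertex common to all $h+1$ paths. If each consecutive pair met strictly before $z$, then all the paths would enter $z$ by the same edge, contrary to the choice of $z$. So $z$ is the first common vertex of some consecutive pair. On the above event, it lies in a column at most $R$ or in a row at most $h$.
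\end{proof}

The midpoint bound follows by averaging over translates, as in \cite{DEP24}.

\begin{proof}[Proof of Corollary~\ref{c:mid}]
We may assume that $R\ge4$. Put $S=\lfloor R/2\rfloor$ and drop the sign. Let
\[
\Gamma_t=\Gamma_{(0,t),(n,m+t)},\qquad\Gamma'_t=\Gamma_{(0,t),(n,m+t-1)}.
\]
Let $e_t$ be the diagonal edge ending at $(i,j+t)$, and let $E_t$ be the event that $\Gamma_t$ uses it. All the events $E_t$ have the same probability.

Call $t\in[1,S]$ \emph{good} if both of the following hold:
\begin{itemize}
\item $\Gamma_{t-1}$ and $\Gamma'_t$ meet in a column at most $S$ or in a row at most $t$;
\item $\Gamma'_t$ and $\Gamma_t$ meet in a column at least $n-S$ or in a row at least $m+t-1$.
\end{itemize}
By Theorem~\ref{t:coal} and its image under the rotation by $180^\circ$, each $t$ is good with probability at least $1-C/\log S$.

Let $0\le s\le S$. If $t$ is good and $e_s\in\Gamma_{t-1}$, then $e_s$ comes after the first of these meeting points, and so lies on $\Gamma'_t$. It comes before the second, and so lies on $\Gamma_t$. Consequently, if $E_s$ holds and every index in $(s,t]$ is good, then $e_s\in\Gamma_t$. This rules out $E_t$ when $t>s$, because only one edge of $\Gamma_t$ enters column $i$. Hence
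\[
\sum_{t=0}^S\ind_{E_t}\le1+\#\{t\in[1,S]:t\text{ is not good}\}.
\]
Taking expectations gives $\P(E_0)\le1/(S+1)+C/\log S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:smooth}]
For any fixed $t$, the set $\{j:\sigma_n(j)=j+t\}$ is covariant and $\sigma_n$ is increasing on it. Proposition~\ref{p:key} therefore gives
\begin{equation}\label{e:atoms}
\sup_{j\in\Z}\P(\sigma_n(1)=j)\le\frac{C}{\log n}.
\end{equation}
By \eqref{e:incr}, $\ell(n,m)-\ell(n,m-1)=\P(\sigma_n(1)>m)$. The expression in the corollary is thus equal to $\P(\sigma_n(1)=m+1)$.
\end{proof}

\section{Forcing two labels to cross}\label{s:cross}

It remains to prove Proposition~\ref{p:key}. We first construct the event that forces a crossing.

\subsection{The crossing event}

Fix labels $a<a'$ and a time $i\ge0$, and suppose that
\[
\sigma_i(a)=s<s'=\sigma_i(a').
\]
Put
\[
d=s'-s,\qquad w=2d+2,\qquad T=5w+d+1=11(d+1),
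\]
and let $V=y_sy_{s+1}\cdots y_{s'}$, a word of length $d+1$. The \emph{crossing event} is the event that
\begin{equation}\label{e:gadget}
y_{s'+1}\cdots y_{s'+3w}=0^w1^w0^w
\qquad\text{and}\qquad
x_{i+1}\cdots x_{i+T}=0^w1^w0^w\,V\,0^w1^w.
\end{equation}

The two parts of the prescribed block of $x$ have different roles. The first part creates a diagonal of matches that sweeps away all the labels lying above $a'$, after which $a'$ can advance only slowly. The second part is a copy of $y_s\cdots y_{s'+2w}$, and drives $a$ forward.

\begin{lemma}\label{l:force}
On the event \eqref{e:gadget}, we have $\sigma_{i+T}(a)>\sigma_{i+T}(a')$.
\end{lemma}

\begin{proof}
In this proof we measure time from $i$, so that time $t$ is the moment just after $x_{i+t}$ has been read. Suppose that the conclusion fails. By Lemma~\ref{l:network}(b), the label $a$ is then below $a'$ at all times $0\le t\le T$. Put $c(t)=s'+\min(t,3w)$.

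\emph{Step 1: few large labels lie just above $a$.}
For $1\le t\le3w$, the cell $(i+t,s'+t)$ is a match. It stops any label that reaches it from below, and it sends up the label in its own row. By induction on $t$, we obtain two facts.
\begin{itemize}
\item A label that is in a row at most $s'$ at time $0$ is in a row at most $s'+t$ at time $t$, for $t\le3w$.
\item A label that is in a row above $s'$ at time $0$ is in a row above $c(t)$ at time $t$, for all $t$.
\end{itemize}
Moreover, a label larger than $a$ that is below $a$ at time $0$ stays below $a$, by Lemma~\ref{l:network}(b). So a label larger than $a$ that lies above $a$ and in a row at most $c(t)$ at time $t$ must have been in one of the rows $(s,s']$ at time $0$. We conclude:
\begin{equation}\label{e:few}
\text{at time $t$, at most $d$ labels larger than $a$ lie above $a$ and in rows at most $c(t)$.}
\end{equation}

\emph{Step 2: the progress of $a'$ through a run.}
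The three prescribed runs of $y$ occupy the rows
\[
Q_1=(s',s'+w],\qquad Q_2=(s'+w,s'+2w],\qquad Q_3=(s'+2w,s'+3w].
\]
Let $Q=(q,q+w]$ be one of them, and let $t<T$ satisfy $q+w\le c(t)$. Suppose that $a'$ is in a row at most $q+K$ at time $t$, where $d+1\le K\le w$. We claim the following.
\begin{enumerate}
\item[(A)] If $x_{i+t+1}$ differs from the letter of $Q$, then $a'$ is in a row at most $q+K$ at time $t+1$.
\item[(B)] If $x_{i+t+1}$ equals the letter of $Q$ and $K<w$, then $a'$ is in a row at most $q+K+1$ at time $t+1$.
\end{enumerate}
Claim (B) holds because the cell in row $q+K+1$ is a match.

If (A) fails, then $a'$ is the label sent up from row $q+K$. All the rows of $Q$ are mismatches, and a mismatch sends up the smaller of its two labels. Hence the $K$ labels in the rows $(q,q+K]$ at time $t$ are all at least $a'$, and in particular $a$ is not among them. Since $a$ is below $a'$, it is in a row at most $q$. Now \eqref{e:few} gives $K\le d$, a contradiction.

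\emph{Step 3: at time $T-w$ the label $a'$ has not entered $Q_3$.}
At time $w$ it is in a row at most $s'+w$, by Step 1. The next $w$ letters of $x$ are ones. Applying (A) with $Q=Q_1$ and $K=w$, we see that $a'$ is still in a row at most $s'+w$ at time $2w$.

Between times $2w$ and $T-w$ we read the word $0^wV0^w$, which contains at most $d+1$ ones. Apply (A) and (B) with $Q=Q_2$, starting from $K=d+1$. The value of $K$ increases at most $d+1$ times, so it never exceeds $2d+2=w$. Thus $a'$ is in a row at most $s'+2w$ at time $T-w$.

\emph{Step 4: the last $w$ letters.}
These letters are ones, so all the rows of $Q_3$ are mismatches during this period. By (A) with $Q=Q_3$ and $K=w$, the label $a'$ is in a row at most $s'+3w$ up to time $T$. We claim that at all times from $T-w$ to $T$,
\begin{equation}\label{e:inv}
\text{every row of $Q_3$ below $a'$ holds a label larger than $a'$.}
\end{equation}
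This is vacuous at time $T-w$, by Step 3. The label held by a mismatch row cannot decrease, so \eqref{e:inv} is preserved in a step in which $a'$ does not move.

Suppose instead that $a'$ moves to a row $j$ and that some row of $Q_3$ lies below $j$. Then $a'$ was sent up from row $j-1\in Q_3$. As in Step 2, all the rows of $Q_3$ below $j$ held labels at least $a'$ before this step. Their labels do not decrease, and none of them is $a'$ afterwards. This proves \eqref{e:inv}.

\emph{Step 5: the label $a$ enters $Q_3$.}
The letters of $x$ read after time $3w$ form the word
\[
V0^w1^w=y_sy_{s+1}\cdots y_{s'+2w}.
\]
After $l$ of these letters, $a$ is in a row at least $s+l$. Indeed, if it is in row $s+l-1$ just before the $l$-th letter, then it meets a match and is sent up. At time $T$ it is therefore in a row at least $s'+2w+1$. It is also below $a'$, so it occupies a row of $Q_3$ below $a'$. Since $a<a'$, this contradicts \eqref{e:inv}.
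\end{proof}

The lemma limits the total time that two labels can spend uncrossed and close together.

\begin{lemma}\label{l:time}
For all labels $a<a'$ and all integers $D\ge1$,
\[
\sum_{i\ge0}\P\big(0<\sigma_i(a')-\sigma_i(a)\le D\big)\le11(D+1)\,p^{-17(D+1)}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $a$ is above $a'$, with $\tau=\infty$ if there is none. Fix $i$ and rows $s<s'$ with $d=s'-s\le D$.

By Lemma~\ref{l:network}(a), the event $\{\sigma_i(a)=s,\ \sigma_i(a')=s'\}$ is determined by $x_1,\dots,x_i$ and $(y_j)_{j\le s'}$. So is the word $V$. The event \eqref{e:gadget} prescribes $17(d+1)$ further letters, so its conditional probability given these variables is at least $p^{17(D+1)}$.

When both events occur, we have $i<\tau\le i+11(D+1)$, by Lemmas~\ref{l:network}(b) and~\ref{l:force}. Summing over $s$ and $s'$ gives
\[
p^{17(D+1)}\,\P\big(0<\sigma_i(a')-\sigma_i(a)\le D\big)\le\P\big(i<\tau\le i+11(D+1)\big).
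\]
The sum of the right side over $i$ is at most $11(D+1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}

\begin{proof}
Put $\rho=\P(0\in\cJ)$. The set $\cJ$ is stationary, so almost surely every $j\in\cJ$ has a next element $j^+\in\cJ$. By Lemma~\ref{l:network}(b), $\sigma_i$ is increasing on $\cJ$ for every $0\le i\le R$. For each such $i$, the intervals $[\sigma_i(j),\sigma_i(j^+))$ with $j\in\cJ$ are therefore disjoint. Translation invariance gives
\begin{align*}
\E\big[(\sigma_i(0^+)-\sigma_i(0))\ind\{0\in\cJ\}\big]
&=\sum_{z\in\Z}\P\big(0\in\cJ,\ \sigma_i(0)\le z<\sigma_i(0^+)\big)\\
&=\sum_{j\in\Z}\P\big(j\in\cJ,\ \sigma_i(j)\le0<\sigma_i(j^+)\big)\le1.
\end{align*}
Apply Markov's inequality at time $0$ and at time $i$. For any integer $D\ge1$, with probability at least $\rho-2/D$ we have
\[
0\in\cJ,\qquad 0^+\le D,\qquad 0<\sigma_i(0^+)-\sigma_i(0)\le D.
\]
It follows that
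\[
\rho-\frac2D\le\sum_{a'=1}^D\P\big(0<\sigma_i(a')-\sigma_i(0)\le D\big).
\]
Summing over $1\le i\le R$ and using Lemma~\ref{l:time}, we obtain
\[
\rho\le\frac2D+\frac{11D(D+1)\,p^{-17(D+1)}}{R}.
\]
For large $R$, choose $D+1=\lfloor\log R/(34\log(1/p))\rfloor$. Then $p^{-17(D+1)}\le\sqrt R$, and $\rho\le C/\log R$. The remaining bounded range of $R$ is covered by increasing $C$.
\end{proof}

\section{Local limits and semi-infinite geodesics}\label{s:limit}

In this section we prove Theorem~\ref{t:limit}. Fix $r$ as in the theorem. By homogeneity, $g$ is differentiable at $(1,r)$, with gradient
\[
\theta=(\alpha,\beta),\qquad\beta=\gamma'(r),\qquad\alpha=\gamma(r)-r\beta=\gamma'(1/r).
\]
By (I2), $\ell(z)\le g(z)\le\theta\cdot z$ for all $z\in\Z_{\ge0}^2$. For a sequence $v_N$ with direction $r$, write
\[
B_N(u,u')=L(u,v_N)-L(u',v_N).
\]
This is defined for all large $N$. The main step is the following proposition.

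\begin{proposition}\label{p:cauchy}
Let $v_N$ and $v'_N$ both have direction $r$, and define $B_N$ and $B'_N$ from them. Then
\[
\P\big(B_N(u,u')\ne B'_N(u,u')\big)\to0\qquad\text{for all }u,u'\in\Z^2.
\]
\end{proposition}

We first record two facts about the average size of the increments.

\begin{lemma}\label{l:positive}
Both $\alpha$ and $\beta$ are positive.
\end{lemma}

\begin{proof}
Embed a word with independent letters of the given law greedily in $y$. The numbers of letters of $y$ used in successive steps are i.i.d. Their mean is $\sum_c\mu(c)/\mu(c)=k$, where $\mu$ is the letter distribution. Hence $\gamma(k)=1$.

Since $r<k$, there is $c>0$ such that the following holds for all small $\varepsilon>0$ and all large $n$. For each fixed set of $\lceil(1-\varepsilon)n\rceil$ positions in $x_1\cdots x_n$, the corresponding subword embeds in $y_1\cdots y_{\lfloor rn\rfloor}$ with probability at most $e^{-cn}$. For small enough $\varepsilon$ there are at most $e^{cn/2}$ such sets, so $\gamma(r)<1$.

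Concavity now gives $\beta\ge(\gamma(k)-\gamma(r))/(k-r)>0$. The same argument at $1/r$ gives $\alpha>0$.
\end{proof}

\begin{lemma}\label{l:lln}
There is a function $\delta(t)=o(t)$ such that, for every sequence with direction $r$, every $u\in\Z^2$ and every integer $t\ge1$,
\[
\limsup_{N\to\infty}\E\big|B_N(u,u+(0,t))-\beta t\big|\le\delta(t).
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{c:smooth} and symmetry, $\ell$ is concave in each variable. Compare a unit increment of $\ell$ at $(n,m)$ with the average increments over the preceding and the following $\lfloor\varepsilon n\rfloor$ steps. Letting $n\to\infty$ and then $\varepsilon\to0$, we find that
\[
\ell(n,m+1)-\ell(n,m)\to\beta,\qquad\ell(n+1,m)-\ell(n,m)\to\alpha
\]
along every sequence with direction $r$. Hence $\E B_N(u,u+z)\to\theta\cdot z$ for all fixed $u$ and $z$.

For $z\in\Z_{\ge0}^2$, superadditivity gives $B_N(u,u+z)\ge L(u,u+z)$. By (I3), the negative part of $B_N(u,u+z)-\theta\cdot z$ therefore has expectation at most
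\[
\Delta(z):=\theta\cdot z-\ell(z)+\sqrt{z_1+z_2}.
\]
Since the mean of this variable tends to zero,
\begin{equation}\label{e:l1}
\limsup_{N\to\infty}\E\big|B_N(u,u+z)-\theta\cdot z\big|\le2\Delta(z).
\end{equation}

Fix $0<\varepsilon<r$ and take $z=(\lfloor t/\varepsilon\rfloor,\lfloor rt/\varepsilon\rfloor)$. We have
\[
B_N(u,u+(0,t))=B_N(u,u+z)-B_N(u+(0,t),u+z).
\]
By \eqref{e:l1}, the limit superior in the lemma is at most $2\Delta(z)+2\Delta(z-(0,t))$. As $t\to\infty$,
\[
\frac{\Delta(z)}t\to0,\qquad
\frac{\Delta(z-(0,t))}t\to\frac{\gamma(r)-\beta\varepsilon-\gamma(r-\varepsilon)}{\varepsilon}.
\]
The last expression tends to zero with $\varepsilon$, because $\gamma$ is differentiable at $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cauchy}]
Both $B_N$ and $B'_N$ are additive along edges. Using translation invariance and interchanging the two words if necessary, we may take $u=(0,0)$ and $u'=(0,1)$.

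Write $v_N=(n,m)$ and $v'_N=(n',m')$. For each $N$ we may name the two points so that $n\le n'$. For fixed $j\ge1$ and large $N$, \eqref{e:incr} gives
\begin{align*}
D_j&:=B_N((0,j-1),(0,j))-B'_N((0,j-1),(0,j))\\
&\phantom{:}=\ind\{\sigma_n(j)>m\}-\ind\{\sigma_{n'}(j)>m'\}.
\end{align*}
Suppose that $D_j=1$ and $D_{j'}=-1$. Then the label $j$ is above $j'$ at time $n$ and below it at time $n'$. By Lemma~\ref{l:network}(b), this forces $j>j'$. Thus all the negative terms of $(D_j)$ precede all the positive terms.

Divide $(0,Mt]$ into $M$ consecutive blocks of length $t$. At most one block contains terms of both signs. On each of the others, $\sum|D_j|=|\sum D_j|$. Lemma~\ref{l:lln}, applied to both sequences, now gives
\begin{equation}\label{e:avg}
\limsup_{N\to\infty}\sum_{j=1}^{Mt}\P(D_j\ne0)\le t+2M\delta(t).
\end{equation}

The pair $(\sigma_n(j),\sigma_{n'}(j))$ has the same law as $(\sigma_n(1)+j-1,\sigma_{n'}(1)+j-1)$. So by \eqref{e:atoms},
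\[
\big|\P(D_j\ne0)-\P(D_1\ne0)\big|\le\frac{Cj}{\log n}\to0
\]
for each fixed $j$. Together with \eqref{e:avg}, this yields
\[
\limsup_{N\to\infty}\P(D_1\ne0)\le\frac1M+\frac{2\delta(t)}t.
\]
Now let $M$ and $t$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Apply Proposition~\ref{p:cauchy} to a sequence with direction $r$ and to its subsequences. It shows that the integer-valued variables $B_N(u,u')$ converge in probability. It also shows that the limit $B(u,u')$ does not depend on the sequence. This proves (i).

For an edge $z\to z'$ and large $N$, the weight of the edge is at most $B_N(z,z')$, with equality exactly when the edge begins a geodesic from $z$ to $v_N$. Call an edge \emph{tight} if its weight equals $B(z,z')$. By (i), almost surely $B$ is additive, it dominates the edge weights, and every vertex has a tight outgoing edge.

Define $\Gamma^-_u$ by always taking the first tight edge in the order horizontal, diagonal, vertical. Define $\Gamma^+_u$ by always taking the last. The first $K$ steps of these paths involve only a fixed finite set of edges. Hence (ii) follows from (i) and Lemma~\ref{l:order}(a) and (b).

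The segment of $\Gamma^\pm_u$ from $u$ to a vertex $z$ has weight $B(u,z)$, and no path from $u$ to $z$ has larger weight. So $\Gamma^\pm_u$ is a semi-infinite geodesic. The function $B(u,\cdot)$ is nondecreasing in each coordinate. By Lemmas~\ref{l:positive} and~\ref{l:lln}, $B(u,u+(0,t))\to\infty$ almost surely as $t\to\infty$. By symmetry, so does $B(u,u+(t,0))$. The weight accumulated along $\Gamma^\pm_u$ therefore tends to infinity. In other words, the path has infinitely many matches, and both its coordinates tend to infinity.

It remains to prove coalescence. Fix a sign and $h\ge1$. For each $R\ge2$, the paths from $(0,0)$ and $(0,h)$ leave the set
\[
\{(i,j):i\le R\text{ or }j\le h\}
\]
for good after finitely many steps. By (ii) and Theorem~\ref{t:coal}, the probability that they never meet is at most $Ch/\log R$. Letting $R\to\infty$ shows that they meet almost surely, and by construction they agree from then on.

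By translation invariance, almost surely any two paths of the same sign that start in the same column coalesce. Two paths with arbitrary starting points both reach a common column, and from there they follow paths of this kind. This proves (iii).
\end{proof}

\end{document}
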